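\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\setlist[enumerate]{label={\bf(\roman*)},leftmargin=*}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Lin}{\mathcal L}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Ripples and Solitary Waves in MiM Lattices]{Ripple Asymptotics and Solitary Waves in Cubic Mass-in-Mass Lattices at Every Supersonic Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{FPUT, mass-in-mass lattice, nanopteron, solitary wave, exponential asymptotics, total positivity}

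\begin{abstract}
A mass-in-mass (MiM) lattice is a chain of nonlinearly coupled beads, each carrying a linear resonator. For the cubic Fermi-Pasta-Ulam-Tsingou (FPUT) potential, Faver constructed nanopteron traveling waves when the resonator mass is small and stays away from certain antiresonance values, under a spectral hypothesis on the wave speed. We remove both restrictions and determine the ripple amplitude up to a factor $1+o(1)$. In particular, we find its exact exponential rate and show that it is nonzero away from antiresonance. We also show that solitary waves of less than twice the monatomic size exist only at antiresonance, while two-humped solitary waves exist at infinitely many other masses. The spectral hypothesis is removed by proving that the monatomic solitary wave is unique and nondegenerate at every supersonic speed.
\end{abstract}

\maketitle

\section{Introduction}

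\subsection{The mass-in-mass lattice}
Take an infinite chain of beads of mass $1$, joined by springs with potential $V(r)=r^2/2+r^3/3$. Attach to each bead a resonator of mass $\mu>0$ by a linear spring of stiffness $\kappa>0$. The relative displacements $R_j$ of consecutive beads, and $r_j$ of a bead and its resonator, satisfy
\[
\begin{cases}
\ddot R_j=V'(R_{j+1})-2V'(R_j)+V'(R_{j-1})-\kappa(r_{j+1}-r_j),\\
\mu\ddot r_j=\mu[V'(R_j)-V'(R_{j-1})]-\kappa(1+\mu)r_j.
\end{cases}
\]
Put $R_j(t)=\rho_1(j+\frac12-ct)$ and $r_j(t)=\rho_2(j-ct)$, and write
\[
\delta f(x):=f(x+\tfrac12)-f(x-\tfrac12),\qquad \beta:=\frac{\kappa}{c^2},\qquad \Omega:=\sqrt{\frac{\beta(1+\mu)}{\mu}}.
\]
The profiles then solve
\begin{equation}\label{tw}
c^2\rho_1''=\delta^2(\rho_1+\rho_1^2)-\kappa\delta\rho_2,\qquad
\rho_2''+\Omega^2\rho_2=c^{-2}\delta(\rho_1+\rho_1^2).
\end{equation}
A \emph{solitary wave} is a nonzero solution that vanishes at $\pm\infty$.

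For $|c|>1$ and small $\mu$, the dispersion relation of \eqref{tw},
\begin{equation}\label{disp}
c^2k^2(\Omega^2-k^2)=4\sin^2(k/2)(\Omega^2-\beta-k^2),
\end{equation}
has one positive root $\omega=\omega_\mu=\Omega+O(\mu^{3/2})$. We have $\sin(\omega/2)=0$ exactly at the \emph{antiresonance} masses
\[
\mu_n:=\frac{\kappa}{4\pi^2n^2c^2-\kappa},
\]
which Kevrekidis, Stefanov, and Xu \cite{ksx} identified in Hertzian lattices.

\subsection{The monatomic profile}
At $\mu=0$ one is left with the monatomic FPUT problem
\begin{equation}\label{mono}
c^2\sigma''=\delta^2(\sigma+\sigma^2),
\end{equation}
whose solitary waves go back to Friesecke and Wattis \cite{fw} and Friesecke and Pego \cite{fp}. The MiM results of Faver \cite{faver} and of Faver, Goodman, and Wright \cite{fgw} assume that the linearization of \eqref{mono} at such a wave is invertible on even localized functions. Hoffman and Wright \cite{hw} verified this for $|c|$ close to $1$. Herrmann and Matthies proved uniqueness results for singular potentials at high energy \cite{hm-high} and for bilinear forces \cite{hm-bi}, and they list general uniqueness and the linearized problem as open in \cite{hm-open}. For the cubic potential we settle both questions.

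Let $\lambda_c>0$ solve $2\sinh(\lambda_c/2)=|c|\lambda_c$.

\begin{theorem}\label{thm mono}
Let $|c|>1$.
\begin{enumerate}
\item Up to translation, \eqref{mono} has exactly one solitary wave $\sigma=\sigma_c$. It may be taken even, and it is positive and decreasing on $(0,\infty)$. It and its derivatives are $O(e^{-q|x|})$ for every $q<\lambda_c$.
\item Every solution of $c^2f''=\delta^2((1+2\sigma)f)$ that vanishes at $\pm\infty$ is a multiple of $\sigma'$.
\item There is $y_c\in(0,\infty)$ such that
\[
W(k):=\int_\R\sigma(x)^2\cos(kx)\,dx
\]
is positive for all real $k$ and satisfies $W(k)=e^{-(y_c+o(1))k}$ as $k\to\infty$. The largest strip on which $\sigma$ is analytic is $|\operatorname{Im}z|<y_c$.
\end{enumerate}
\end{theorem}

\subsection{Nanopterons and the main results}
A nanopteron is a localized wave with periodic tails. We use the following definitions. A \emph{ripple} is a solution $(P_1(\nu x),P_2(\nu x))$ of \eqref{tw} in which $|\nu-\omega|\le1$, the $P_i$ are $2\pi$-periodic, $P_1$ is even with mean zero, and $P_2$ is odd. Its \emph{amplitude} is $a:=\pi^{-1}\int_{-\pi}^\pi P_2(X)\sin X\,dX$. A \emph{nanopteron with phase shift} $\theta$ is a smooth solution of \eqref{tw}, with $\rho_1$ even and $\rho_2$ odd, such that for some ripple
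\[
\rho_i(x)-P_i(\nu x-\theta)\to0\quad\text{as }x\to+\infty,\qquad i=1,2.
\]
Its \emph{core} is $\rho_1(x)-P_1(\nu|x|-\theta)$.

Under the invertibility hypothesis, Faver \cite{faver} constructed nanopterons with $\theta=0$ for small $\mu$ satisfying $|\sin(\Omega/2)|>1/2$, and proved that $a=O(\mu^N)$ for all $N$. He asked whether $a$ is exponentially small, whether it can vanish, and whether it tends to $0$ as $\mu\to\mu_n$. Under the same hypothesis, Faver, Goodman, and Wright \cite{fgw} found solitary waves at $\mu=\mu_n$ and asked whether there are any at other masses.

Exponential upper bounds on ripples are known for water waves and ordinary differential equations \cite{ss,lombardi,faver-kdv}. In the long wave limit of FPUT dimers, Faver and Hupkes \cite{fh} and Deng and Sun \cite{ds} constructed nanopterons with nonzero ripples by spatial dynamics. As noted in \cite{faver-kdv}, Lombardi's framework \cite{lombardi} does not appear to apply to material limits such as $\mu\to0$. For chains with light resonators, Deng, Lustri, and Porter \cite{dlp} derived formal exponential asymptotics.

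Our main result is the following.

\begin{theorem}\label{thm main}
Let $|c|>1$, $\kappa>0$, and $0<q<\lambda_c$. There are $\mu_\star,C>0$ with the following properties.
\begin{enumerate}
\item For every $\mu\in(0,\mu_\star)$ and every $\theta\in[0,\pi-\mu]$ there is a nanopteron with phase shift $\theta$ such that, for $x\ge0$,
\begin{equation}\label{remainder}
|\rho_1(x)-\sigma(x)-P_1(\nu x-\theta)|+|\rho_2(x)-P_2(\nu x-\theta)|\le C\mu e^{-qx}.
\end{equation}
\item If $\mu$ is an antiresonance mass, its ripple is zero. Otherwise $a\ne0$ and, as $\mu\to0$, uniformly in $\theta$ and $X$,
\begin{gather}
a=-\frac{\sin(\omega/2)\,W(\omega)}{c^2\omega\sin\theta+2\mu\|\sigma\|_{L^1}\sin^2(\omega/2)\cos\theta}\,(1+o(1)),\label{amp}\\
P_1(X)=2\mu a\sin(\omega/2)(\cos X+o(1)),\qquad P_2(X)=a(\sin X+o(1)).\label{shape}
\end{gather}
\item Formulas \eqref{amp} and \eqref{shape} hold along any sequence of nanopterons for which $\mu\to0$ through non-antiresonance values, $\theta\in[0,\pi-\mu]$, $\|P_1\|_\infty\to0$, and the cores tend to $\sigma$ in $L^1\cap L^\infty$.
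\end{enumerate}
\end{theorem}

Taking $\theta=\pi/2$ gives, for every small $\mu$, a nanopteron with
\[
|a|=|\sin(\omega/2)|\exp\left(-(y_c+o(1))\frac{\sqrt\kappa}{|c|\sqrt\mu}\right).
\]
Taking $\theta=0$ gives
\[
a=-\frac{W(\omega)\,(1+o(1))}{2\mu\|\sigma\|_{L^1}\sin(\omega/2)},\qquad
\|P_1\|_\infty=\frac{W(\omega)}{\|\sigma\|_{L^1}}(1+o(1)).
\]
By part (iii) this applies to the waves of \cite{faver}, so their ripples are exponentially small and nonzero. The third question of \cite{faver} has a negative answer: for fixed large $n$, the amplitude of the waves with $\theta=0$ diverges as $\mu\to\mu_n$, although the ripple of the beads stays exponentially small.

The answer to the question of \cite{fgw} depends on the size of the wave.

\begin{theorem}\label{thm sol}
Let $|c|>1$ and $\kappa>0$.
\begin{enumerate}
\item Fix $\ell\in(1,2)$. For all sufficiently small $\mu$, the system \eqref{tw} has a solitary wave with $\|\rho_1\|_{L^1}\le\ell\|\sigma\|_{L^1}$ if and only if $\mu$ is an antiresonance mass.
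\item Let $n$ be large, and let $s$ be the profile $\rho_1$ given by Theorem \ref{thm main} at $\mu_n$. There are sequences of non-antiresonance masses, tending to $\mu_n$ from either side, at which \eqref{tw} has exponentially localized solitary waves. Along them
\[
\rho_1-s(\cdot-L)-s(\cdot+L)\to0\quad\text{in }L^1\cap L^\infty
\]
for suitable $L\to\infty$. In particular, part (i) fails for every $\ell>2$.
\end{enumerate}
\end{theorem}

Part (i) assumes no symmetry and no closeness to $\sigma$. Part (ii) is a lattice counterpart of the homoclinic cascades found near saddle-centers by Mielke, Holmes, and O'Reilly \cite{mho}.

\subsection{Remarks on notation}
\begin{itemize}[leftmargin=*]
\item The parameters $c$ and $\kappa$ are fixed and $\mu$ is small, so that $\omega^2\sim\beta/\mu$. Unless we say otherwise, constants are independent of $\mu$ and $\theta$, and $o(1)$ refers to $\mu\to0$.
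\item $X_q$ is the space of continuous functions with $\|f\|_q:=\sup e^{q|x|}|f(x)|<\infty$, and $E_q$ is its even subspace. We always take $0\le q<\lambda_c$.
\item We write $\jb{k}:=1+|k|$ and $\wh f(k):=\int fe^{-ikx}\,dx$. With $f\star g:=(2\pi)^{-1}f*g$ we have $\wh{fg}=\wh f\star\wh g$. Note that $W=\wh{\sigma^2}$.
\end{itemize}

\section{The Traveling Wave Problem}

\subsection{The traveling wave equations}
Let $\Lambda(x):=(1-|x|)_+$, so that $\delta^2f=(\Lambda*f)''$ and $\wh\Lambda(k)=4\sin^2(k/2)/k^2$. Define
\[
K:=\sum_{j\ge1}c^{-2j}\Lambda^{*j},\qquad m:=\wh K=\frac{\wh\Lambda}{c^2-\wh\Lambda}.
\]
Since $\int\Lambda e^{qx}\,dx<c^2$ for $|q|<\lambda_c$, both $K$ and $K'$ are $O(e^{-q|x|})$, and $m$ is analytic and $O(\jb{k}^{-2})$ on each strip $|\operatorname{Im}k|\le q$. The B-spline $\Lambda^{*j}$ decreases strictly on $[0,j]$. Hence $K$ is even, positive, and strictly decreasing on $(0,\infty)$. Also $m\ge0$ on $\R$. Integrating twice shows that, for functions vanishing at infinity, \eqref{mono} is equivalent to
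\begin{equation}\label{mono K}
\sigma=K*\sigma^2.
\end{equation}

For $k>0$, relation \eqref{disp} reads $D(k)=0$, where $D(k):=\Omega^2-k^2+\beta m(k)$. The function $D$ is positive on $[0,\Omega)$ and strictly decreasing on $[\Omega,\infty)$. This gives the properties of $\omega$ stated above, and shows that $\omega$ is a smooth function of $\mu$ with nonzero derivative.

We separate the resonant mode by means of the quotient
\[
\phi^\sharp(k):=\frac{\phi(k)-\phi(\omega)}{\omega^2-k^2}.
\]
Then $D=(\omega^2-k^2)(1+\beta m^\sharp)$. Set
\[
B:=\frac{1+m}{1+\beta m^\sharp},\qquad \chi:=\beta mB,\qquad \wh{K_\mu}:=m-\chi^\sharp,\qquad \varepsilon:=\chi(\omega),
\]
and let $\B$ be the Fourier multiplier with symbol $B$. The next two results are proved in Appendix \ref{app normal}.

\begin{lemma}\label{kernels}
The symbol $B$ is uniformly bounded on each strip $|\operatorname{Im}k|\le q$, and $B(k)=1+O(\mu)$ for real $k\ge\omega-1$. Each of $\B^{\pm1}$ is the identity plus convolution with an even function that is bounded in every $X_q$. Moreover,
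\[
\|K_\mu-K\|_q+\|e^{q|\cdot|}(K_\mu-K)'\|_{L^1}\le C\mu,
\]
and $K_\mu$ is continuous in $\mu$ in these norms.
\end{lemma}

In particular,
\begin{equation}\label{eps}
\varepsilon=4c^{-2}\mu\sin^2(\omega/2)(1+o(1)).
\end{equation}
Since $\chi=\varepsilon+(\omega^2-k^2)\chi^\sharp$, bounded functions $w$ and $f$ with $w''+\omega^2w=f$ satisfy
\begin{equation}\label{identity}
K*(f-\beta\B w)=K_\mu*f-\varepsilon w.
\end{equation}
We shall work with the following system, in which $\zeta$ is a constant:
\begin{equation}\label{normal}
\rho=K_\mu*\rho^2-\varepsilon w+\zeta,\qquad w''+\omega^2w=\rho^2.
\end{equation}

\begin{proposition}\label{equiv}
If $(\rho,w)$ is a bounded continuous solution of \eqref{normal}, then $(\rho_1,\rho_2)=(\rho,c^{-2}\delta\B w)$ is a smooth solution of \eqref{tw}.

Conversely, away from antiresonance every bounded solution of \eqref{tw} arises in this way. The assignment $(\rho_1,\rho_2)\mapsto(w,\zeta)$ sends $0$ to $0$, commutes with translations, and gives an even $w$ when $\rho_1$ is even and $\rho_2$ is odd. If two solutions are asymptotic at $+\infty$ or at $-\infty$, then so are their functions $w$, and their constants $\zeta$ agree.
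\end{proposition}

\subsection{Linearizing at the monatomic solution}
Let $\Lin f:=f-2K*(\sigma f)$. This is a compact perturbation of the identity on each $X_q$. By Theorem \ref{thm mono}, which is proved in Appendices \ref{app mono} and \ref{app fourier}, its kernel is spanned by the odd function $\sigma'$. Hence $\Lin$ is invertible on $E_q$, and
\begin{equation}\label{coercive}
\|f\|_\infty\le C\|\Lin f\|_\infty\qquad\text{if }f\in X_0\text{ and }\int f\sigma'=0.
\end{equation}
The operator in the hypothesis of \cite{faver,fgw} is $\partial_x^2(c^2-\Lambda*)\Lin$. The last two factors are likewise invertible on even exponentially weighted $H^2$, and $\partial_x^2$ maps that space bijectively onto the even, mean-zero, weighted $L^2$ functions. So the hypothesis holds for all $|c|>1$.

\subsection{The nanopteron strategy}
The operator $\partial_x^2+\omega^2$ has the Green's function $G(x):=\sin(\omega|x|)/2\omega$. For even $f\in L^1$ we also use
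\begin{equation}\label{one sided}
\G f(x):=\int_{|x|}^\infty\frac{\sin(\omega(y-|x|))}{\omega}f(y)\,dy=(G*f)(x)-\wh f(\omega)G(x).
\end{equation}
It satisfies $\|\G f\|_q\le C\omega^{-1}\|f\|_q$ for $q>0$, and $(\G f)'(0^+)=-\wh f(\omega)/2$. Thus a localized solution of \eqref{normal} must meet the solvability condition $\wh{\rho^2}(\omega)=0$. Following Beale \cite{beale} and Amick and Toland \cite{at}, we add a ripple and choose its amplitude to meet this condition.

The amplitude is then determined by $\wh{r^2}(\omega)$, where $r$ is the core. This number is exponentially small, whereas $r-\sigma$ is only $O(\mu)$. The main task is to show that $r$ may nevertheless be replaced by $\sigma$.

\subsection{A refined leading order limit}
For $r\in L^1\cap X_0$ let
\[
\F(r):=r-K_\mu*r^2+\varepsilon G*r^2.
\]
In \cite{hw,faver} the monatomic profile is corrected so as to gain one power of $\mu$ in the residual. We need a residual smaller than $W(\omega)$.

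\begin{proposition}\label{refined}
Let $0<q<\lambda_c$. There is $\varsigma\in E_q$ with $\|\varsigma-\sigma\|_q\le C\mu$ such that
\[
\wh{\varsigma^2}(\omega)=W(\omega)(1+o(1))\qquad\text{and}\qquad\|\F(\varsigma)\|_\infty=o(W(\omega)).
\]
\end{proposition}

The proof, in Appendix \ref{app fourier}, is a comparison argument on the Fourier side that rests on $m\ge0$. We use the proposition through the following consequence.

\begin{proposition}\label{transfer}
Suppose that $\mu\to0$ and that $r=r_\mu\in X_0$ satisfies $\|r\|_{L^1}\le C$, $\|r-\sigma\|_\infty\to0$, and $\int r\sigma'=0$. Then
\[
|\wh{r^2}(\omega)-W(\omega)|\le C\|\F(r)\|_\infty+o(W(\omega)).
\]
\end{proposition}

\begin{proof}
Put $f=r-\varsigma$. Since $G$ is bounded and $r+\varsigma$ is bounded in $L^1$,
\[
\F(r)-\F(\varsigma)=f-(K_\mu-\varepsilon G)*((r+\varsigma)f)=\Lin f+o(\|f\|_\infty)
\]
in $X_0$. By \eqref{coercive}, $\|f\|_\infty\le C\|\F(r)\|_\infty+o(W(\omega))$. Finally, $|\wh{r^2}(\omega)-\wh{\varsigma^2}(\omega)|\le\|r+\varsigma\|_{L^1}\|f\|_\infty$.
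\end{proof}

\section{Periodic Solutions}

We need ripples whose resonator component may be large, so we do not use the periodic solutions of \cite{faver}. Let $|\nu-\omega|\le1$. On continuous $2\pi$-periodic functions of $X=\nu x$, let $\mathcal K_\nu$ denote convolution with $K_\mu$ in $x$, and let $\Pi$ remove the mean. Let $\mathcal R_\nu$ multiply the $j$th Fourier mode by $(\omega^2-j^2\nu^2)^{-1}$ if $j\ne\pm1$, and by $0$ if $j=\pm1$. Then
\[
\|\mathcal K_\nu f\|_\infty\le C\|f\|_\infty,\qquad \|\mathcal R_\nu f\|_{C^1}\le C\mu\|f\|_\infty,
\]
the latter by the Cauchy-Schwarz inequality.

Let $P$ and $H$ be even and $2\pi$-periodic, with $P$ of mean zero. The pair $(P(\nu x),H(\nu x))$ solves \eqref{normal} for some $\zeta$ exactly when, for some $\alpha\in\R$ and with $b:=-\varepsilon\alpha$,
\begin{gather}
P=b\cos X+\Pi(\mathcal K_\nu-\varepsilon\mathcal R_\nu)P^2,\qquad H=\alpha\cos X+\mathcal R_\nu P^2,\label{per1}\\
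(\omega^2-\nu^2)\alpha=\frac1\pi\int_{-\pi}^\pi P^2\cos X\,dX.\label{per2}
\end{gather}

\begin{lemma}\label{periodic}
There is $b_0>0$ such that for $|b|\le b_0$ the equations \eqref{per1} have a solution with $P=b\Psi$, where $\Psi$ depends continuously on $(b,\nu)$, and
\[
\|\Psi-\cos\|_\infty\le C|b|,\qquad \|H-\alpha\cos\|_{C^1}\le C\mu b^2.
\]
Every solution of \eqref{per1} with $\|P\|_\infty\le b_0/2$ is of this form. Equation \eqref{per2} follows from
\begin{equation}\label{freq}
\nu=\left(\omega^2+\frac{\varepsilon b}{\pi}\int_{-\pi}^\pi\Psi^2\cos X\,dX\right)^{1/2},
\end{equation}
and is equivalent to it if $\alpha\ne0$.
\end{lemma}

\begin{proof}
For small $b_0$, the map $\Psi\mapsto\cos X+b\Pi(\mathcal K_\nu-\varepsilon\mathcal R_\nu)\Psi^2$ is a uniform contraction of the ball $\|\Psi\|_\infty\le2$, and it is continuous in $(b,\nu)$ for fixed $\Psi$. If $P$ solves \eqref{per1} with $\|P\|_\infty\le b_0/2$, then $|b|/2\le\|P\|_\infty\le2|b|$, so uniqueness of the fixed point applies. The last statement follows from $b^2=-\varepsilon\alpha b$.
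\end{proof}

If $\alpha=0$, the solution is zero and we take $\nu=\omega$. Equation \eqref{freq} gives $|\nu-\omega|\le\varepsilon$, so $\sin(\nu/2)=\sin(\omega/2)(1+o(1))$ by \eqref{eps}. The ripple given by Proposition \ref{equiv} therefore has $P_1=P$ and
\begin{equation}\label{a alpha}
a=-2c^{-2}\sin(\nu/2)B(\nu)\alpha=-2c^{-2}\sin(\omega/2)\,\alpha\,(1+o(1)),
\end{equation}
with $\|P_2-a\sin\|_\infty\le C\mu b^2$. Hence $b=2\mu a\sin(\omega/2)(1+o(1))$, and \eqref{shape} holds whenever $b\to0$. At antiresonance $a=b=0$ for every $\alpha$, so the ripple vanishes.

\section{The Nanopteron Problem}

\subsection{Beale's ansatz}
With $P$ and $H$ from Lemma \ref{periodic}, write
\[
\rho=r+p,\qquad w=g+H(\nu|x|-\theta),\qquad p(x):=P(\nu|x|-\theta),
\]
where $r\in L^1$ and $g$ are even and vanish at infinity. The summands may have corners at $0$. Put
\[
N:=r^2+2pr,\qquad J:=2\nu H'(-\theta),
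\]
and let $\E$ be the even function given for $x\ge0$ by
\[
\E(x):=\int_{-\infty}^0K_\mu(x-y)\big(p(y)^2-P(\nu y-\theta)^2\big)\,dy.
\]
Assume \eqref{freq}, and let $\zeta$ be the constant of the periodic solution. On $x>0$, subtract from \eqref{normal} the equations for the shifted periodic solution. The second equation becomes $g''+\omega^2g=N$, that is, $g=\G N$. It holds across $x=0$ exactly when $w'(0^+)=0$. So \eqref{normal} is equivalent to $g=\G N$ together with
\begin{equation}\label{nano}
r=K_\mu*N-\varepsilon\G N+\E,\qquad \wh N(\omega)=J.
\end{equation}

We measure the ripple by
\begin{equation}\label{gamma}
\gamma:=d\,\alpha,\qquad d:=2\omega\sin\theta+\varepsilon\|\sigma\|_{L^1}\cos\theta.
\end{equation}
At antiresonance we take $\theta=\pi/2$. This loses nothing, since the ripple then vanishes and the same wave serves for every $\theta$. With this convention,
\begin{equation}\label{d lower}
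d\ge C^{-1}(\omega\sin\theta+\varepsilon)>0.
\end{equation}
This is clear for $\theta\le\pi/4$. For $\pi/4\le\theta\le\pi-\mu$ it holds because $\varepsilon\le C\mu=o(\omega\sin\theta)$.

\begin{lemma}\label{ripple terms}
Let $0\le q<\lambda_c$. Suppose that $\mu\to0$, $b\to0$, $|\nu-\omega|\le\varepsilon$, and $r\to\sigma$ in $L^1\cap E_q$. Then
\begin{gather*}
|b|+\omega|\alpha|\sin\theta+|J|\le C|\gamma|,\qquad J-2\wh{pr}(\omega)=\gamma+o(\gamma),\\
\|K_\mu*(pr)\|_q+\|\E\|_q=o(\gamma).
\end{gather*}
\end{lemma}

\begin{proof}
Lemma \ref{periodic} gives $J=2\omega\alpha\sin\theta\,(1+o(1))+o(b)$. With \eqref{d lower} this proves the first estimate. The same lemma gives $pr=b\,\sigma\cos(\nu|x|-\theta)+o(b)$ in $L^1\cap E_q$. Now
\[
2\cos(\nu|x|-\theta)\cos(\omega x)=\cos((\nu-\omega)|x|-\theta)+\cos((\nu+\omega)|x|-\theta),
\]
so $2\wh{pr}(\omega)=b\|\sigma\|_{L^1}\cos\theta+o(b)$ by the Riemann-Lebesgue lemma. This proves the second estimate. The function $\cos(\nu|x|-\theta)$ has a primitive bounded by $2/\nu$, so integration by parts gives $\|K*(\sigma\cos(\nu|\cdot|-\theta))\|_q\le C/\omega$. The third estimate follows from this, Lemma \ref{kernels}, and $\|\E\|_q\le Cb^2$.
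\end{proof}

\subsection{Solution of the fixed point problem}
We prove Theorem \ref{thm main}(i). Put $r=\sigma+\eta$. Then \eqref{nano} reads
\begin{align}
\eta&=\Lin^{-1}\big[K*\eta^2+(K_\mu-K)*r^2+2K_\mu*(pr)-\varepsilon\G N+\E\big],\label{fp1}\\
\gamma&=\wh{r^2}(\omega)+\big(\gamma+2\wh{pr}(\omega)-J\big).\label{fp2}
\end{align}
The right sides of \eqref{fp1}, \eqref{fp2}, and \eqref{freq} define a map on the convex set
\[
\mathcal U:=\{(\eta,\gamma,\nu)\in E_q\times\R^2:\ \|\eta\|_q\le C_1\mu,\ |\gamma|\le C_2\mu,\ |\nu-\omega|\le\varepsilon\}.
\]
On $\mathcal U$ we have $b=O(\mu)$ by \eqref{d lower}, so Lemma \ref{ripple terms} applies uniformly. The right side of \eqref{fp1} has norm at most $C\mu+o(\mu)$. That of \eqref{fp2} has modulus at most $W(\omega)+CC_1\mu+o(\mu)$. In both bounds $C$ is independent of $C_1$ and $C_2$. The right side of \eqref{freq} is within $\varepsilon$ of $\omega$. Choosing $C_1$, then $C_2$, and then $\mu_\star$, we find that $\mathcal U$ is mapped into itself.

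Fix $\mu$ and $\theta$, and give $\mathcal U$ the topology of $E_{q/2}\times\R^2$, in which it is closed. The map is continuous, because $p$ depends continuously on $(\gamma,\nu)$ locally uniformly in $x$ and all terms are bounded in $E_q$. The bracket in \eqref{fp1} is uniformly Lipschitz in $x$. So is its image under $\Lin^{-1}$, since $\Lin^{-1}f=f+2K*(\sigma\Lin^{-1}f)$. The image of $\mathcal U$ is therefore relatively compact, and Schauder's theorem gives a fixed point. By Proposition \ref{equiv} this is a nanopteron.

The bound on $\rho_1$ in \eqref{remainder} is the bound on $\eta$. For $\rho_2$, one integration by parts gives $\|\G\sigma^2\|_q\le C\mu$, and hence $\|g\|_q\le C\mu$. The difference $H(\nu|x|-\theta)-H(\nu x-\theta)$ vanishes for $x\ge0$ and is bounded by $2|\alpha|\sin\theta+Cb^2\le C\mu$. Thus
\[
|w(x)-H(\nu x-\theta)|\le C\mu\min\{1,e^{-qx}\},
\]
and applying $c^{-2}\delta\B$ completes the proof of \eqref{remainder}. \qed

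\subsection{The amplitude of the ripple}
We prove Theorem \ref{thm main}(ii) and (iii). The statement at antiresonance was noted after \eqref{a alpha}. Away from antiresonance the waves just constructed satisfy the assumptions of (iii), so it suffices to prove (iii).

By Proposition \ref{equiv} and Lemma \ref{periodic}, the nanopterons in (iii) solve \eqref{freq} and \eqref{nano} with $b\to0$. By \eqref{one sided},
\[
\F(r)=2K_\mu*(pr)-2\varepsilon G*(pr)+\varepsilon JG+\E.
\]
Lemma \ref{ripple terms} with $q=0$ gives $\|\F(r)\|_\infty=o(\gamma)$. Since $r$ is even, Proposition \ref{transfer} yields
\[
\wh{r^2}(\omega)=W(\omega)(1+o(1))+o(\gamma).
\]
On the other hand, $\wh{r^2}(\omega)=J-2\wh{pr}(\omega)=\gamma+o(\gamma)$. Therefore $\gamma=W(\omega)(1+o(1))$. Combining this with \eqref{eps}, \eqref{a alpha}, and \eqref{gamma} gives \eqref{amp}; by \eqref{d lower} there is no cancellation in the denominator. Formula \eqref{shape} was obtained after \eqref{a alpha}. \qed

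\subsection{Solitary waves and the antiresonance values}
We prove Theorem \ref{thm sol}(i); part (ii) is proved in Appendix \ref{app two}. Existence at $\mu_n$ is contained in Theorem \ref{thm main}.

Suppose that solitary waves with $\|\rho\|_{L^1}\le\ell\|\sigma\|_{L^1}$, where $\rho=\rho_1$, exist along a non-antiresonance sequence $\mu\to0$. Note that $\rho\ne0$ by \eqref{tw}. By Proposition \ref{equiv} they solve \eqref{normal} with $\zeta=0$ and $w(\pm\infty)=0$. Hence
\[
w(x)=\int_x^\infty\frac{\sin(\omega(y-x))}{\omega}\rho(y)^2\,dy=\int_{-\infty}^x\frac{\sin(\omega(x-y))}{\omega}\rho(y)^2\,dy.
\]
Subtracting these expressions gives $\wh{\rho^2}(\omega)=0$. Averaging them gives $w=G*\rho^2$, so $\F(\rho)=0$. In particular,
\begin{equation}\label{almost mono}
\|\rho-K*\rho^2\|_\infty\le C\mu\|\rho^2\|_{L^1}\le C\mu\|\rho\|_\infty.
\end{equation}
This implies $\|\rho\|_\infty\ge1/(2\|K\|_{L^1})$. It also implies $\|\rho\|_\infty\le CA$, where $A:=\max_x\int_x^{x+1}\rho^2$. On a maximizing interval, \eqref{almost mono} gives $\rho\ge(K(1)-C\mu)A$. So $A\le C\|\rho\|_{L^1}$, and $\|\rho\|_\infty$ is bounded.

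By \eqref{almost mono}, any sequence of translates of these waves has a subsequence that converges locally uniformly to a bounded integrable solution of \eqref{mono K}. By Theorem \ref{thm mono}, the limit is $0$ or a translate of $\sigma$. Centering near a maximum of $|\rho|$, we may assume that $\rho\to\sigma$ locally uniformly. If the convergence were not uniform, a second copy of $\sigma$ would escape to infinity along a subsequence. That would force $\liminf\|\rho\|_{L^1}\ge2\|\sigma\|_{L^1}$, which is excluded.

The function $t\mapsto\int\sigma(\cdot+t)\sigma'$ has a simple zero at $0$, so after a further translation by $o(1)$ we have $\int\rho\sigma'=0$. Proposition \ref{transfer} now gives $W(\omega)=o(W(\omega))$. This contradicts $W>0$. \qed

\subsection{Additional questions}
Formula \eqref{amp} reduces the amplitude to the monatomic quantity $W$, of which we have found the sign and the exponential rate. A formal expansion about double poles at $\Z\pm iy_c$ suggests that $k^{-3}e^{y_ck}W(k)$ is asymptotic to a positive $2\pi$-periodic function. We have not proved this. We have also not treated uniqueness of the nanopteron for a given $\theta$, or the window $\pi-\mu<\theta<\pi$, in which the denominator of \eqref{amp} changes sign.

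\appendix

\section{The Monatomic Solitary Wave}\label{app mono}

We prove Theorem \ref{thm mono}(i) and (ii), and show that $\wh\sigma\ge0$.

\subsection{Existence}
Let $\mathcal S\colon L^2\to H^1$ be the multiplier with symbol $\sqrt m$, and let
\[
\Gamma:=\sup\Big\{\int(\mathcal Sv)^3:\ v\text{ real},\ \|v\|_{L^2}=1\Big\}\in(0,\infty).
\]
Along a maximizing sequence, $\|\mathcal Sv_j\|_\infty$ is bounded below. After translating and passing to a subsequence, $v_j\rightharpoonup v\ne0$. Put $t=\|v\|_{L^2}^2$. Since $\mathcal S(v_j-v)\to0$ locally uniformly,
\[
\int(\mathcal Sv_j)^3=\int(\mathcal Sv)^3+\int(\mathcal S(v_j-v))^3+o(1)\le\Gamma\big(t^{3/2}+(1-t)^{3/2}\big)+o(1).
\]
So $t=1$ and $v$ is a maximizer. Replacing $\wh v$ by $|\wh v|$, as in Fourier rearrangement arguments \cite{ls}, does not decrease the functional. We may thus assume $\wh v\ge0$. The Euler-Lagrange equation is $\mathcal S((\mathcal Sv)^2)=\Gamma v$. Hence $\sigma=\mathcal Sv/\Gamma$ solves \eqref{mono K} and has $\wh\sigma\ge0$.

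\subsection{Decay and symmetry}
Let $\sigma$ be any solitary wave. By \eqref{mono K}, $\sigma>0$. With $\varpi=e^{q\min\{|x|,R\}}$, and using $\sigma(\pm\infty)=0$, we have
\[
\|\varpi\sigma\|_\infty\le C\|\varpi\sigma^2\|_\infty\le C'+\tfrac12\|\varpi\sigma\|_\infty
\]
uniformly in $R$. So $\sigma\in X_q$, and its derivatives lie in $X_q$ because $\sigma'=K'*\sigma^2$.

We use moving planes in integral form \cite{clo}. For $x>t$, the function $f_t(x):=\sigma(2t-x)-\sigma(x)$ satisfies
\[
f_t(x)=\int_t^\infty\big(K(x-y)-K(x+y-2t)\big)\big(\sigma(2t-y)+\sigma(y)\big)f_t(y)\,dy,
\]
and the first factor lies in $(0,K(0)]$. Let $A_t:=\{x>t:f_t(x)<0\}$. Then
\[
\sup_{A_t}|f_t|\le2K(0)\Big(\int_{A_t}\sigma\Big)\sup_{A_t}|f_t|,
\]
so $A_t$ is empty whenever $2K(0)\int_{A_t}\sigma<1$. This holds for large $t$. Let $t_0$ be minimal such that $A_t=\emptyset$ for all $t\ge t_0$. It is finite because $\sigma$ is not monotone. If $f_{t_0}\not\equiv0$, then $f_{t_0}>0$ on $(t_0,\infty)$. In that case $\int_{A_t}\sigma\to0$ as $t\to t_0$, contradicting minimality. Hence $\sigma$ is symmetric about $t_0$ and nonincreasing to its right. We take $t_0=0$.

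\subsection{Nondegeneracy and uniqueness}
For even continuous $Q\ge1$ with $Q(\pm\infty)=1$, let $T_Qf:=\sqrt Q\,\Lambda*(\sqrt Qf)$ on $L^2$. This is a nonnegative self-adjoint operator. It is a compact perturbation of convolution with $\Lambda$, so its essential spectrum is $[0,1]$. Its norm on odd functions is
\[
\mathfrak o(Q)=\sup\Big\{\int Q\,(\mathbf 1_{[-1/2,1/2]}*v)^2:\ v\text{ odd},\ \|v\|_{L^2}=1\Big\},
\]
which is a convex function of $Q$.

The next lemma uses the second compound kernel from the theory of total positivity \cite{karlin}. Albert \cite{albert} applied that theory to solitary waves on the Fourier side; here we apply it in physical space.

\begin{lemma}\label{sign}
Suppose $\mathfrak o(Q)\le c^2$. If $f\in L^2$ is even and nonzero and $c^2f=\Lambda*(Qf)$, then $f$ has a strict sign.
\end{lemma}

\begin{proof}
The function $\phi=\sqrt Qf$ satisfies $T_Q\phi=c^2\phi$. So $\lambda:=\|T_Q\|\ge c^2>1$ is an eigenvalue. The kernel of $T_Q$ is nonnegative and invariant under reflection, so $\lambda$ has an even eigenfunction $\phi_0\ge0$. The kernel is positive near the diagonal, so the zero set of $\phi_0$ is open as well as closed. Thus $\phi_0>0$.

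Let $\Theta(x_1,x_2):=\phi_0(x_1)\phi(x_2)-\phi(x_1)\phi_0(x_2)$ and $\mathbf T:=T_Q\otimes T_Q$, so that $\mathbf T\Theta=\lambda c^2\Theta$. On antisymmetric functions, restricted to $\Delta:=\{x_1<x_2\}$, the kernel of $\mathbf T$ is a positive function times
\[
\Lambda(x_1-y_1)\Lambda(x_2-y_2)-\Lambda(x_1-y_2)\Lambda(x_2-y_1).
\]
This is nonnegative on $\Delta\times\Delta$ because $\Lambda$ is log-concave, and it is positive for $y$ near $x$. Hence $\Phi:=\sgn(x_2-x_1)|\Theta|$ satisfies $\mathbf T\Phi\ge\lambda c^2\Phi\ge0$ on $\Delta$.

But $\Phi(-x)=-\Phi(x)$, so $\Phi$ lies in $(\text{even}\otimes\text{odd})\oplus(\text{odd}\otimes\text{even})$. On that space $\|\mathbf T\|\le\lambda\,\mathfrak o(Q)\le\lambda c^2$. Therefore $\mathbf T\Phi=\lambda c^2\Phi$, everywhere by continuity. It follows that the zero set of $\Phi$ in $\Delta$ is open and closed. It contains the point $(-1,1)$, because $\phi$ and $\phi_0$ are even. So $\Theta=0$, and $\phi$ is a multiple of $\phi_0$.
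\end{proof}

Take $Q=1+2\sigma$. On odd functions, viewed on $(0,\infty)$, the kernel of $T_Q$ is a positive function times $\Lambda(x-y)-\Lambda(x+y)$. This is nonnegative, and positive near the diagonal. The eigenfunction $-\sqrt Q\sigma'\ge0$, with eigenvalue $c^2$, is therefore strictly positive on $(0,\infty)$. Schur's test gives $\mathfrak o(1+2\sigma)=c^2$. The modulus of any eigenfunction for this top eigenvalue is again an eigenfunction, and so has no zeros in $(0,\infty)$. Hence the eigenvalue is simple on odd functions.

Now let $f$ be as in Theorem \ref{thm mono}(ii). Then $f=2K*(\sigma f)$, so $f\in L^2$ and $c^2f=\Lambda*(Qf)$. The odd part of $f$ is a multiple of $\sigma'$. Its even part $f_e$ satisfies
\[
\int\sigma^2f_e=2\int(K*\sigma^2)\,\sigma f_e=2\int\sigma^2f_e.
\]
So $\int\sigma^2f_e=0$, and Lemma \ref{sign} gives $f_e=0$. This proves (ii).

Finally, let $\sigma_1$ and $\sigma_2$ be even solitary waves. Their difference $f$ solves $c^2f=\Lambda*(Qf)$ with
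\[
Q=\tfrac12(1+2\sigma_1)+\tfrac12(1+2\sigma_2),
\]
and $\mathfrak o(Q)\le c^2$ by convexity. Also $\int\sigma_1^2\sigma_2=\int\sigma_1^2\,(K*\sigma_2^2)=\int\sigma_1\sigma_2^2$, that is, $\int\sigma_1\sigma_2f=0$. Lemma \ref{sign} gives $f=0$. This proves (i). The wave constructed above has a real transform and so is even; hence $\wh\sigma\ge0$. \qed

\section{Fourier Analysis}\label{app fourier}

\subsection{Two comparison lemmas}
If $|M(k)|\le C_0\jb{k}^{-2}$ on $\R$, then
\begin{equation}\label{conv}
(|M|e^{-t|\cdot|})\star(|M|e^{-t|\cdot|})(k)\le C\jb{k}^{-2}e^{-t|k|}\qquad(t\ge0),
\end{equation}
with $C$ depending only on $C_0$.

\begin{lemma}\label{invariant}
Let $M$ be as above, and suppose that $Z=(MZ)\star(MZ)$ and $\|Z\|_\infty\le R$. Define $\mathcal TY$ to be $Z$ on $[-k_1,k_1]$ and $(MY)\star(MY)$ elsewhere. If $k_1$ is large in terms of $C_0$ and $R$, then $Z$ lies in every nonempty closed $\mathcal T$-invariant subset of the ball $\|Y\|_\infty\le R$.
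\end{lemma}

\begin{proof}
By \eqref{conv} with $t=0$, $\mathcal T$ is a contraction of the ball. Its fixed point is $Z$.
\end{proof}

\begin{lemma}\label{linear}
Suppose that $|f|\le C_0\jb{k}^{-2}(|z|*|f|)$ and $\|f\|_\infty+\|e^{t|\cdot|}z\|_{L^1}\le C_0$, where $t\ge0$. Then $|f(k)|\le C(C_0,t)e^{-t|k|}$.
\end{lemma}

\begin{proof}
For $\varpi=e^{t\min\{|k|,R\}}$ we have $\|\varpi f\|_\infty\le C_0e^{tk_1}+C_0^2k_1^{-2}\|\varpi f\|_\infty$. Take $k_1=2C_0$ and let $R\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm mono}(iii)}
We have $\wh\sigma=mW$ and $W=\wh\sigma\star\wh\sigma$. Since $\wh\sigma$ is nonnegative, analytic, and nonzero, $W>0$ everywhere. Define
\[
y_c:=\sup\{t\ge0:e^{t|\cdot|}\wh\sigma\in L^1\}.
\]
Apply Lemma \ref{invariant} with $M=m$, $Z=W$, and $R=2\|W\|_\infty$. For large $k_1$ and $t=(\log2)/k_1$, the set $\{|Y|\le Re^{-t|k|}\}$ is invariant by \eqref{conv}. So $y_c>0$. Lemma \ref{linear} with $f=z=\wh\sigma$ shows that $\wh\sigma$, and hence $W$, is $O(e^{-t|k|})$ for every $t<y_c$.

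For the lower bound let $W_j:=\min_{|k-j|\le1}W(k)$, $j\ge1$. Given $k=i+j+2u$ with $|u|\le1/2$, restrict the integral defining $(mW)\star(mW)(k)$ to the unit interval centered at $i+u$. We have $m(k)\ge4\sin^2(k/2)/(ck)^2$, and
\[
\inf_{u_1,u_2\in\R}\int_{-1/2}^{1/2}\sin^2\frac{u_1+v}2\,\sin^2\frac{u_2-v}2\,dv>0.
\]
It follows that $W_{i+j}\ge C^{-1}(i+j)^{-4}W_iW_j$. A theorem of de Bruijn and Erd\H os \cite{dbe} states that if $a_{i+j}\le a_i+a_j+C\log(i+j)$ for all $i,j\ge1$, then $a_j/j$ has a limit in $[-\infty,\infty)$. Hence $-j^{-1}\log W_j\to y'<\infty$, and $y'\ge y_c$ by the upper bound.

Since $\wh\sigma=mW>0$ on $[-2,2]$, we also have $W_j\ge C^{-1}\int_{j-1}^{j+1}\wh\sigma$. So $e^{t|\cdot|}\wh\sigma\in L^1$ for all $t<y'$, which gives $y'=y_c$. This proves the asymptotics. Finally, $\sigma$ is analytic for $|\operatorname{Im}z|<y_c$. It is singular at $\pm iy_c$ by Landau's theorem that the Laplace transform of a nonnegative function is singular at its abscissa of convergence. \qed

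\subsection{Proof of Proposition \ref{refined}}

\subsubsection{Construction}
Let $\phi:=\sigma/\|\sigma\|_{L^1}$, and split $G=G_0+G_1$ with
\[
G_0(x):=\frac{\sin(\omega x)}{2\omega}(\sgn-\sgn*\phi)(x),\qquad G_1(x):=\frac{\sin(\omega x)}{2\omega}(\sgn*\phi)(x).
\]
The function $\sgn-\sgn*\phi$ has transform $2(1-\wh\phi(k))/ik$, which is analytic and $O(\jb{k}^{-1})$ on closed substrips of $|\operatorname{Im}k|<\lambda_c$. On such strips, therefore, $\xi:=-\beta B\wh{G_0}$ satisfies
\[
|\xi(k)|\le C\omega^{-1}\jb{|k|-\omega}^{-1}.
\]
Put $M:=m(1+\xi)$. Splitting at $|k|=\omega/2$ shows that $m\xi$ is $O(\mu)$ in $L^1$ on horizontal lines. So $M$ is the transform of a real even kernel $\widetilde K$ with $\widetilde K-K=O(\mu)$ in every $X_q$. Since $\Lin$ is invertible on $E_q$, the contraction principle gives $\varsigma\in E_q$ with
\[
\varsigma=\widetilde K*\varsigma^2,\qquad\|\varsigma-\sigma\|_q\le C\mu.
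\]
The function $Z:=\wh{\varsigma^2}$ satisfies $Z=(MZ)\star(MZ)$ and $\|Z-W\|_\infty\le C\omega^{-2}$.

\subsubsection{Comparison of $Z$ with $W$}
Fix $\tau\in(0,y_c)$. Choose $R$ so that $\overline W(k):=Re^{-(y_c-\tau)|k|}\ge2W(k)$ on $\R$, and set
\[
U:=W^{1-1/\omega}\,\overline W^{1/\omega}.
\]
We claim that for small $\mu$,
\begin{equation}\label{key}
|Z-W|\le U-W\quad\text{on }\R.
\end{equation}
Let $C_1$ be such that $1+|\xi|\le e^{C_1/\omega}$ on $\R$. By \eqref{conv} we can fix $k_1$, independent of $\mu$ and large enough for Lemma \ref{invariant}, such that
\[
(m\overline W)\star(m\overline W)\le e^{-2C_1}\overline W\quad\text{for }|k|>k_1.
\]
It suffices to show that the set $\{|Y-W|\le U-W\}$, which lies in the ball of radius $R$, is $\mathcal T$-invariant.

On $[-k_1,k_1]$ we have $U-W\ge(2^{1/\omega}-1)W\ge C_\tau^{-1}\omega^{-1}$. This exceeds $|Z-W|$ for small $\mu$. Next, for $Y$ in the set, $|MY-mW|\le e^{C_1/\omega}mU-mW$. Since $mW\ge0$ and $(mW)\star(mW)=W$, it follows that
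\[
|(MY)\star(MY)-W|\le e^{2C_1/\omega}(mU)\star(mU)-W.
\]
For $|k|>k_1$, H\"older's inequality gives
\[
(mU)\star(mU)\le W^{1-1/\omega}\big((m\overline W)\star(m\overline W)\big)^{1/\omega}\le e^{-2C_1/\omega}U.
\]
This proves the invariance, and hence \eqref{key}.

By Theorem \ref{thm mono}(iii), $U/W\le C_\tau^{1/\omega}e^{4\tau}$ for $|k|\le2\omega$. Since $\tau$ is arbitrary,
\begin{equation}\label{relative}
\sup_{|k|\le2\omega}|Z(k)/W(k)-1|\to0.
\end{equation}
This is the first assertion of the proposition.

Moreover $|Z|\le U\le\overline W$. Thus for every $t<y_c$ we have $|Z(k)|+|\wh\varsigma(k)|\le C_te^{-t|k|}$ once $\mu$ is small. The bounded functions $f=\wh\varsigma(\cdot\pm iq/2)$ satisfy $f=M(\cdot\pm iq/2)\,(\wh\varsigma\star f)$, and $Z(\cdot\pm iq/2)=\wh\varsigma\star f$. The same holds for $\sigma$, with $m$ in place of $M$. Lemma \ref{linear} then gives, for every $t<y_c$ and small $\mu$,
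\begin{equation}\label{shifted}
|Z(k\pm iq/2)|+|\wh\sigma(k\pm iq/2)|\le C_te^{-t|k|},\qquad k\in\R.
\end{equation}

\subsubsection{The residual}
By \eqref{identity} and the equation for $\varsigma$, we have $\F(\varsigma)=G_1*(\beta K*\B\varsigma^2)$. Also
\[
G_1=(2\omega)^{-1}\operatorname{Im}\big[(e^{i\omega\cdot}\sgn)*(e^{i\omega\cdot}\phi)\big].
\]
Hence $\|\F(\varsigma)\|_\infty\le\|v\|_{L^1}/2\omega$, where $\wh v(k)=\wh\phi(k-\omega)\chi(k)Z(k)$.

We bound $v$ in two ways. First, \eqref{relative} and $|Z|\le Ce^{-3y_c|k|/4}$ give
\[
\|v\|_\infty\le C\int_\R\wh\sigma(\omega-k)\,m(k)W(k)\,dk+Ce^{-3y_c\omega/2}\le CW(\omega).
\]
Second, shifting the contour and using \eqref{shifted} with $t=y_c-\tau$,
\[
|v(x)|\le C_\tau e^{-(y_c-\tau)\omega}e^{-q|x|/2}\le C_\tau' W(\omega)\,e^{2\tau\omega-q|x|/2}.
\]
Use the first bound for $|x|\le4\tau\omega/q$ and the second elsewhere. This gives $\|v\|_{L^1}\le(C\tau\omega+C_\tau)W(\omega)$, with $C$ independent of $\tau$. Since $\tau$ is arbitrary, $\|\F(\varsigma)\|_\infty=o(W(\omega))$. \qed

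\section{Proofs for the Reformulation of the Traveling Wave Problem}\label{app normal}

\subsection{Proof of Lemma \ref{kernels}}
Let $\phi$ be even, analytic, and $O(\jb{k}^{-2})$ on closed substrips of $|\operatorname{Im}k|<\lambda_c$, uniformly in $\mu$. For $|\operatorname{Re}k|\le\omega/2$ we have $|\omega^2-k^2|\ge\omega^2/4$. For $\operatorname{Re}k\ge\omega/2$, Cauchy's estimate gives $|\phi(k)-\phi(\omega)|\le C\omega^{-2}\min\{1,|k-\omega|\}$. Hence
\begin{equation}\label{sharp}
|\phi^\sharp(k)|\le C\mu\big(\jb{k}^{-2}+\jb{k}^{-1}\jb{|k|-\omega}^{-1}\big).
\end{equation}
So on horizontal lines $\phi^\sharp$ is $O(\mu)$ in $L^1\cap L^\infty$, and $k\phi^\sharp$ is $O(\mu)$ in $L^2$.

Take $\phi=m$, and note that $1/B=(1+\beta m^\sharp)(1-c^{-2}\wh\Lambda)$. Then $B^{\pm1}-1$ are analytic and bounded in $L^1\cap L^\infty$ on horizontal lines. Shifting contours gives the claims about $\B^{\pm1}$. Next take $\phi=\chi$. Shifting contours and using Plancherel's theorem with a slightly larger $q$ gives the bounds on $K_\mu-K$. Continuity in $\mu$ follows from \eqref{sharp} by dominated convergence. \qed

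\subsection{Proof of Proposition \ref{equiv}}
Put $h=\B w$. We have $DB=(\omega^2-k^2)(1+m)$, and $1+K*$ has the inverse $1-c^{-2}\Lambda*$. By \eqref{identity}, the system \eqref{normal} is therefore equivalent to
\begin{equation}\label{h system}
\rho=K*(\rho^2-\beta h)+\zeta,\qquad h''+\Omega^2h+\beta K*h=\rho^2+K*\rho^2.
\end{equation}
Bounded solutions are smooth because $K'\in L^1$. They satisfy
\[
c^2\rho=\Lambda*(\rho+\rho^2-\beta h)+\text{const},\qquad h''+\Omega^2h=\rho+\rho^2-\zeta.
\]
Applying $\partial_x^2$ to the first equation and $c^{-2}\delta$ to the second gives \eqref{tw}.

Conversely, let $(\rho,\rho_2)$ be a bounded solution of \eqref{tw} with $\sin(\Omega/2)\ne0$. The compactly supported function $\Lambda_\Omega(x):=\Omega^{-1}\sin(\Omega\Lambda(x))$ satisfies
\[
(\partial_x^2+\Omega^2)(\Lambda_\Omega*f)=\delta^2f+4\sin^2(\Omega/2)f.
\]
Together with the second equation of \eqref{tw}, this shows that
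\[
h_0:=\frac{\Lambda_\Omega*(\rho+\rho^2)-c^2\delta\rho_2}{4\sin^2(\Omega/2)}
\]
satisfies $h_0''+\Omega^2h_0=\rho+\rho^2$ and $\delta h_0=c^2\rho_2$. By the first equation of \eqref{tw}, the bounded function $c^2\rho-\Lambda*(\rho+\rho^2-\beta h_0)$ is affine, hence constant. So $\rho=K*(\rho^2-\beta h_0)+\zeta_0$ for a constant $\zeta_0$. Then $h:=h_0-\zeta_0/D(0)$ solves \eqref{h system} with $\zeta=\Omega^2\zeta_0/D(0)$, and we set $w=\B^{-1}h$. The remaining assertions can be read off from these formulas, since all kernels involved are even and integrable. \qed

\section{Construction of Two-Humped Solitary Waves}\label{app two}

We prove Theorem \ref{thm sol}(ii). Fix $q\in(\lambda_c/2,\lambda_c)$.

\subsection{A single hump}
By Lemma \ref{kernels} and the contraction principle, the equation $s=K_\mu*s^2$ has a unique solution $s=s_\mu\in E_q$ near $\sigma$. Both $s$ and $s'$ are continuous in $\mu$ and are within $O(\mu)$ of $\sigma$ and $\sigma'$ in $X_q$; also $s''\in X_q$. In particular $\int s(s')^2>0$. By \eqref{coercive}, the kernel of $f\mapsto f-2K_\mu*(sf)$ in $X_0$ is spanned by $s'$.

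At $\mu=\mu_n$ we have $\varepsilon=0$. So $s$ is the profile from Theorem \ref{thm main} and $\F(s)=0$. For large $n$, Proposition \ref{transfer} gives
\begin{equation}\label{nonzero}
\wh{s^2}(\omega)>0\quad\text{at }\mu=\mu_n.
\end{equation}

We also need the tail of $s$ at $\mu_n$. There $\wh{K_\mu}=S_n/(c^2-S_n)$, where
\[
S_n(k):=\wh\Lambda(k)\Big(1-\frac{\beta}{(2\pi n)^2-k^2}\Big).
\]
The function $S_n$ is entire. On each horizontal strip it is uniformly $O(\jb{k}^{-2})$ and tends uniformly to $\wh\Lambda$. Since $\Lambda\ge0$, the only zeros of $c^2-\wh\Lambda$ with $|\operatorname{Im}k|\le\lambda_c$ are $\pm i\lambda_c$. They are simple, because $\lambda\mapsto\wh\Lambda(i\lambda)$ has positive derivative for $\lambda>0$. By Rouch\'e's theorem and symmetry, for large $n$ the only zeros of $c^2-S_n$ in a slightly wider strip are two simple zeros $\pm i\lambda_n$, with $\lambda_n\to\lambda_c$ real. The residue theorem shows that $e^{\lambda_n|x|}K_\mu(x)$ tends to $c^2/\partial_\lambda[S_n(i\lambda)]_{\lambda=\lambda_n}>0$ at infinity. Since $\lambda_n<2q$ and $s=K_\mu*s^2$, we conclude that
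\begin{equation}\label{tail}
\lim_{|x|\to\infty}e^{\lambda_n|x|}s(x)=s_\infty\in(0,\infty)\quad\text{at }\mu=\mu_n.
\end{equation}

\subsection{Reduction to two scalar equations}
Fix a large $n$ and a sign. From now on constants may depend on $n$, and $o(1)$ refers to an integer $j\to\infty$. Let $(L,\mu)$ range over the rectangle
\[
j\le2nL\le j+1,\qquad 0\le\pm(\mu-\mu_n)\le j^{-2}.
\]
On it $\varepsilon$ is comparable to $(\mu-\mu_n)^2$, and $\omega L=2\pi nL+o(1)$. Put
\[
s_\pm:=s(\cdot\mp L),\qquad\Sigma:=s_++s_-,\qquad\Xi:=s_+'-s_-',\qquad\psi:=(s_+^2)'.
\]
Equip $E_q$ with the norm $\|f\|_{(L)}:=\sup e^{q(|x|-L)_+}|f(x)|$. In this norm, products and convolution with $K_\mu$ are uniformly bounded, $\G$ has norm $O(L)$, and $\|s_+s_-\|_{(L)}\le Ce^{-2qL}$.

We seek $\rho=\Sigma+\eta$ and $t\in\R$ with $\rho=K_\mu*\rho^2-\varepsilon\G\rho^2+t\Xi$ and $\int\psi\eta=0$. The first equation is
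\begin{equation}\label{LS}
\eta-2K_\mu*(\Sigma\eta)-t\Xi=K_\mu*(2s_+s_-+\eta^2)-\varepsilon\G\rho^2.
\end{equation}
Consider the linear map that sends $(\eta,t)$ to the pair formed by the left side of \eqref{LS} and $\int\psi\eta$. We claim that it has a uniformly bounded inverse for large $j$. It is a compact perturbation of the identity, so otherwise there is a sequence with $j\to\infty$ and $\|\eta\|_{(L)}+|t|=1$ whose images tend to $0$. Along a subsequence, $t\to t_*$ and $\eta(\cdot+L)\to\eta_*$ locally uniformly, where at $\mu=\mu_n$
\[
\eta_*-2K_\mu*(s\eta_*)=t_*s',\qquad\int(s^2)'\eta_*=0.
\]
Integrating the first equation against $(s^2)'$ gives $t_*=0$. Then $\eta_*$ is a multiple of $s'$, and so $\eta_*=0$. By evenness $\|\Sigma\eta\|_{(L)}\to0$, whence $\|\eta\|_{(L)}\to0$. This is a contradiction.

Since $\varepsilon L\to0$, the contraction principle now gives a solution $(\eta,t)$, continuous in $(L,\mu)$, with
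\begin{equation}\label{eta bound}
\|\eta\|_{(L)}\le C(e^{-2qL}+\varepsilon L)=O(L^{-3}).
\end{equation}
If $t=0$ and $\wh{\rho^2}(\omega)=0$, then $(\rho,\G\rho^2)$ is an exponentially localized solution of \eqref{normal} with $\zeta=0$.

\subsection{Solution of the scalar equations}
First,
\[
\wh{\rho^2}(\omega)=2\wh{s^2}(\omega)\cos(2\pi nL)+o(1).
\]
By \eqref{nonzero} this has opposite signs on the sides $2nL=j$ and $2nL=j+1$.

Next, integrate \eqref{LS} against $\psi$ and use $K_\mu*\psi=s_+'$. This gives
\[
t\int\psi\Xi=-\int\psi s_--\int s_+'(2s_-\eta+\eta^2)+\varepsilon\int\psi\,\G\rho^2,
\]
where $\int\psi\Xi=2\int s(s')^2+o(1)>0$.

On the side $\mu=\mu_n$, the last term vanishes and the middle term is $O(Le^{-4qL})=o(e^{-2\lambda_nL})$. By \eqref{tail} and dominated convergence,
\[
e^{2\lambda_nL}\int\psi s_-\to s_\infty\lambda_n\int s(x)^2e^{-\lambda_nx}\,dx>0.
\]
So $t<0$ on this side.

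On the side $|\mu-\mu_n|=j^{-2}$, the number $\varepsilon$ is comparable to $L^{-4}$, and the first two terms are $O(L^{-6})$. By \eqref{eta bound}, $\G(\rho^2-\Sigma^2)=O(L^{-2})$. An integration by parts then gives
\begin{align*}
\int\psi\,\G\rho^2&=\int_\R(s^2)'(x)\int_x^\infty\frac{\sin(\omega(y-x))}{\omega}s(y)^2\,dy\,dx+o(1)\\
&=\iint_{x<y}\cos(\omega(y-x))\,s(x)^2s(y)^2\,dy\,dx+o(1)=\tfrac12\wh{s^2}(\omega)^2+o(1).
\end{align*}
By \eqref{nonzero}, $t>0$ on this side.

The Poincar\'e-Miranda theorem gives a common zero of $t$ and $\wh{\rho^2}(\omega)$ in the rectangle for every large $j$. At this zero $\mu\ne\mu_n$, because $t<0$ at $\mu_n$. By \eqref{eta bound}, $\eta\to0$ in $L^1\cap L^\infty$. Since $\|s_{\mu_n}\|_{L^1}\to\|\sigma\|_{L^1}$ as $n\to\infty$, the last statement of Theorem \ref{thm sol} follows as well. \qed

\begin{thebibliography}{99}
\footnotesize

\bibitem{albert} J.~P. Albert, \emph{Positivity properties and stability of solitary-wave solutions of model equations for long waves}, Comm. Partial Differential Equations 17 (1992), 1--22.

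\bibitem{at} C.~J. Amick and J.~F. Toland, \emph{Solitary waves with surface tension. I}, Arch. Rational Mech. Anal. 118 (1992), 37--69.

\bibitem{beale} J.~T. Beale, \emph{Exact solitary water waves with capillary ripples at infinity}, Comm. Pure Appl. Math. 44 (1991), 211--257.

\bibitem{dbe} N.~G. de Bruijn and P. Erd\H os, \emph{Some linear and some quadratic recursion formulas. II}, Indag. Math. 14 (1952), 152--163.

\bibitem{clo} W. Chen, C. Li, and B. Ou, \emph{Classification of solutions for an integral equation}, Comm. Pure Appl. Math. 59 (2006), 330--343.

\bibitem{dlp} G. Deng, C.~J. Lustri, and M.~A. Porter, \emph{Nanoptera in weakly nonlinear woodpile and diatomic granular chains}, arXiv:2102.07322.

\bibitem{ds} S. Deng and S.-M. Sun, \emph{Existence of generalized solitary waves for a diatomic Fermi-Pasta-Ulam-Tsingou lattice}, arXiv:2408.02017.

\bibitem{faver} T.~E. Faver, \emph{Small mass nanopteron traveling waves in mass-in-mass lattices with cubic FPUT potential}, arXiv:1910.12313.

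\bibitem{faver-kdv} T.~E. Faver, \emph{Phase-shifted nanopteron solutions to a singularly perturbed Korteweg--de Vries equation}, arXiv:2608.19097.

\bibitem{fgw} T.~E. Faver, R.~H. Goodman, and J.~D. Wright, \emph{Solitary waves in mass-in-mass lattices}, arXiv:2002.05573.

\bibitem{fh} T.~E. Faver and H.~J. Hupkes, \emph{Mass and spring dimer Fermi-Pasta-Ulam-Tsingou nanopterons with exponentially small, nonvanishing ripples}, arXiv:2207.05121.

\bibitem{fp} G. Friesecke and R.~L. Pego, \emph{Solitary waves on FPU lattices. I}, Nonlinearity 12 (1999), 1601--1627.

\bibitem{fw} G. Friesecke and J.~A.~D. Wattis, \emph{Existence theorem for solitary waves on lattices}, Comm. Math. Phys. 161 (1994), 391--418.

\bibitem{hm-high} M. Herrmann and K. Matthies, \emph{Uniqueness of solitary waves in the high-energy limit of FPU-type chains}, arXiv:1611.03514.

\bibitem{hm-open} M. Herrmann and K. Matthies, \emph{Nonlinear and nonlocal eigenvalue problems}, arXiv:1911.06018.

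\bibitem{hm-bi} M. Herrmann and K. Matthies, \emph{A uniqueness result for a simple superlinear eigenvalue problem}, arXiv:2004.00829.

\bibitem{hw} A. Hoffman and J.~D. Wright, \emph{Nanopteron solutions of diatomic Fermi-Pasta-Ulam-Tsingou lattices with small mass-ratio}, Physica D 358 (2017), 33--59.

\bibitem{karlin} S. Karlin, \emph{Total Positivity}, Vol. I, Stanford University Press, 1968.

\bibitem{ksx} P.~G. Kevrekidis, A.~G. Stefanov, and H. Xu, \emph{Traveling waves for the mass in mass model of granular chains}, Lett. Math. Phys. 106 (2016), 1067--1088.

\bibitem{ls} E. Lenzmann and J. Sok, \emph{A sharp rearrangement principle in Fourier space and symmetry results for PDEs with arbitrary order}, Int. Math. Res. Not. (2021).

\bibitem{lombardi} E. Lombardi, \emph{Oscillatory Integrals and Phenomena Beyond all Algebraic Orders}, Lecture Notes in Math. 1741, Springer, 2000.

\bibitem{mho} A. Mielke, P. Holmes, and O. O'Reilly, \emph{Cascades of homoclinic orbits to, and chaos near, a Hamiltonian saddle-center}, J. Dynam. Differential Equations 4 (1992), 95--126.

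\bibitem{ss} S.~M. Sun and M.~C. Shen, \emph{Exponentially small estimate for the amplitude of capillary ripples of a generalized solitary wave}, J. Math. Anal. Appl. 172 (1993), 533--566.

\end{thebibliography}

\end{document}
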